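# Critical dimensions in the finite-sample semiparametric Bernstein–von Mises theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov and Spokoiny proved that the posterior of a $q$-dimensional target in a $p$-dimensional model is Gaussian up to an error $\sqrt{p^3/n}$. Later work reduced this to $p/\sqrt n$. We show that, with three bounded derivatives, the total variation distance to the Gaussian with the posterior mean and covariance is $O(q/\sqrt n)$ for all $p\le cn$. Both the rate and the linear range are optimal. Under the original hypotheses alone, the covariance equals the inverse efficient information up to $O(\sqrt{p/n})$. The classical centre requires $p^2\ll n$ in the worst case. For log-concave likelihoods it remains valid up to $p=o(n)$ for most true parameters under a Gaussian prior.

## 1. Setting and previous work

Let $L(\upsilon)$, $\upsilon\in\mathbb R^p$, be a possibly misspecified log-likelihood, and let $\pi$ be a prior density. The target is $\theta=\Pi\upsilon$, where $\Pi$ is a $q\times p$ matrix of rank $q$. Put
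$$\upsilon^*=\arg\max \mathbb EL,\qquad D^2=-\nabla^2\mathbb EL(\upsilon^*),\qquad \breve D^{-2}=\Pi D^{-2}\Pi^\top,$$
$$\theta^*=\Pi\upsilon^*,\qquad \theta^\circ=\theta^*+\Pi D^{-2}\nabla L(\upsilon^*).$$
Thus $\breve D^2$ is the efficient information. Let $\mathcal P$ be the marginal posterior of $\theta$, with mean $\bar\theta$ and covariance $\Sigma$.

We write $\|\cdot\|$ for operator norms, $B_r$ for the closed ball of radius $r$ about $0$, and $\operatorname{av}_A$ for the Lebesgue average over $A$. The Gaussian with the same mean and covariance as a law $\nu$ is $N_\nu$.

In the coordinates $x=D(\upsilon-\upsilon^*)$, write the full posterior as $\mu\propto e^{-f}$, with $f(0)=0$ and $f=\infty$ outside the parameter set. Let $\xi=-\nabla f(0)$. The local conditions of Panov and Spokoiny [PS] imply that, for $x\in B_r$ and unit vectors $u$,
$$\|\mathbb E\nabla^2f(x)-I\|\le\delta,\tag{L}$$
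$$\log\mathbb E\exp\Big\{\frac s\omega\,u^\top\big(\nabla^2f(x)-\mathbb E\nabla^2f(x)\big)u\Big\}\le\frac{\nu_0^2s^2}2\qquad(|s|\le g_0).\tag{E}$$
Their global conditions serve to give quadratic growth of $f$ outside $B_r$ with probability $1-4e^{-\mathtt x}$ [PS, Theorem 6.1]. We need only the weaker event, for some $b\in(0,1]$,
$$f(x)\ge b\,r|x|\quad\text{for all }|x|\ge r.\tag{T}$$
Set
$$\varepsilon=\delta+\omega(\nu_0r+r^2/g_0).$$
The *regular scaling* is $\delta\lesssim r/\sqrt n$, $\omega\lesssim n^{-1/2}$, $\nu_0\asymp1$, $g_0\gtrsim\sqrt n$. It gives $\varepsilon\lesssim r/\sqrt n$ for $r\lesssim\sqrt n$.

**Known results.**

- For the flat prior, [PS, Theorem 2.1] bounds each of $\mathrm{TV}(\mathcal P,N(\theta^\circ,\breve D^{-2}))$, $\|\breve D\Sigma\breve D-I\|$ and $|\breve D(\bar\theta-\theta^\circ)|^2$ by $C(\Delta+e^{-\mathtt x})$. For $r^2\asymp p+\mathtt x$, $\mathtt x\le g_0^2$ and $\nu_0\ge1$, their error term satisfies $\Delta\gtrsim\varepsilon r^2$. In the regular scaling it is $\sqrt{p^3/n}$.
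- The sharp rate for Gaussian approximation of the *full* posterior is $p/\sqrt n$; see Kasprzak, Giordano and Broderick [KGB] and Katsevich [K]. The latter proves the Bernstein–von Mises theorem at this rate for generalized linear and multinomial models, up to model-dependent factors.
- Spokoiny [S] approximates *marginals* by a Gaussian mixture when the effective dimension is $o(n)$. He obtains a single Gaussian when it is $o(\sqrt n)$, or under an orthogonality condition. He asks whether multimodal non-Gaussian marginals occur between $\sqrt n$ and $n$.
- Beyond $\sqrt n$, there are *non-Gaussian* approximations of the full posterior. Katsevich and Katsevich [KK] obtain the error $p^{k+1}/n^k$ from $2k+2$ bounded derivatives; see also [PK].
- Rosa [R] gives bounded-Lipschitz bounds for scalar functionals. They contain the supremum of a one-step remainder, which in general has order $p/\sqrt n$.
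- For $p\asymp n$, Sáenz and Sur [SS] identify limits of coordinate marginals in generalized linear models with i.i.d. Gaussian design and product priors.

To my knowledge, the best general total variation bound for approximating a marginal by one Gaussian was $p/\sqrt n$.

## 2. Results

The first theorem needs no smoothness or moment assumption beyond those of [PS]. Put $\theta^\circ_\pi=\theta^*+\Pi D^{-1}\xi$, which equals $\theta^\circ$ for the flat prior.

**Theorem 1.** There are $K,C,c>0$, depending only on $b$, with the following property. Suppose that $r^2\ge Kp$, $f\in C^2(B_r)$, (L) and (E) hold, and $\varepsilon\le c$. Then, outside an event of probability $e^{-r^2}$, whenever (T) holds,
$$\|\breve D\Sigma\breve D-I\|\le C(\varepsilon+e^{-cr^2}),\tag{1}$$
$$\mathrm{TV}\big(\mathcal P,N(\bar\theta,\breve D^{-2})\big)\le C(\sqrt q\,\varepsilon+e^{-cr^2}),\tag{2}$$
$$|\breve D(\bar\theta-\theta^\circ_\pi)|\le C(\varepsilon r+e^{-cr^2}).\tag{3}$$
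If $f$ is convex, (T) may be replaced by $|\xi|\le r/4$, and the constants are absolute.

For fixed $q$, (1) and (2) gain a factor $r^2\ge p$ over $\Delta$. A third derivative removes $p$ from the error altogether. The next theorem is deterministic and may be applied in any affine coordinates.

**Theorem 2.** Let $\mu\propto e^{-f}$ be a probability measure on $\mathbb R^p$ with $f(0)=0$. Let $S$ be invertible with $\|S\|\le1$, put $U_s=\{x:|Sx|\le s\}$, and let $r\ge1$. Suppose that $f$ is $C^3$ on $U_{2r}$ and that there, for all $u$,
$$\kappa^{-1}I\preceq\nabla^2f(x)\preceq\kappa I,\qquad |u^\top(\nabla^2f(x)-\nabla^2f(0))u|\le\kappa|Su|^2,$$
$$|\nabla^3f(x)[u,u,u]|\le\tau|Su|^3.$$
Let $\nu$ be the image of $\mu$ under any linear surjection onto $\mathbb R^q$.

**(a)** Some Gaussian is within total variation distance $C_\kappa\{q\tau+\mu(U_r^c)\}$ of $\nu$.

**(b)** Let $S=I$, in which case the second condition follows from the first. There are $K,C,c$, depending only on $\kappa$ and $b$, such that (T) and $r^2\ge Kp$ imply
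$$\mathrm{TV}(\nu,N_\nu)\le C(q\tau+e^{-cr^2}).$$

With $\tau\asymp n^{-1/2}$ and $r\asymp\sqrt n$, part (b) reads
$$\boxed{\ \mathrm{TV}\big(\mathcal P,N(\bar\theta,\Sigma)\big)\le Cq/\sqrt n\quad\text{for all }p\le cn.\ }$$

Part (a) addresses the question in [S]. There $L$ is concave and the prior is Gaussian. Centre at the mode, scale so that $\nabla^2f(0)=I$, and let $S^\top S$, assumed nonsingular, be the likelihood's part of that Hessian. The effective dimension is $p_e=\operatorname{tr}S^\top S$. Take $r=3\sqrt{p_e}+\frac32\sqrt{2\log n}$. Assume the third-derivative bound on $U_{2r}$, twice the radius used in [S], with $\tau=O(n^{-1/2})$ and $\tau r\le1/4$. Then $\kappa=2$ is admissible, and $\mu(U_r^c)\le1/n$ by [S, §2.1]. So the marginal is within $O(q/\sqrt n)$ of a single Gaussian throughout $p_e\le cn$.

The third theorem restores the frequentist centre beyond $p\asymp\sqrt n$. Consider a well-specified i.i.d. model whose one-observation log-density $\ell(\upsilon)$ is concave and $C^2$ on $\mathbb R^p$. Assume the following for all $\upsilon,\upsilon'$ within distance $2$ of a point $\upsilon_0$ and all unit vectors $u,v$.

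- **(A1)** $\mathbb E_\upsilon\nabla\ell(\upsilon)=0$. The information $i(\upsilon)=\operatorname{Cov}_\upsilon\nabla\ell(\upsilon)=-\mathbb E_\upsilon\nabla^2\ell(\upsilon)$ is $C^1$, and $\Lambda^{-1}I\preceq i\preceq\Lambda I$.
- **(A2)** $\|i(\upsilon')-i(\upsilon)\|+\|\mathbb E_\upsilon\nabla^2\ell(\upsilon')+i(\upsilon)\|\le\Lambda|\upsilon-\upsilon'|$.
- **(A3)** Under $\mathbb P_\upsilon$, the variables $u^\top\nabla\ell(\upsilon)$ and $u^\top\nabla^2\ell(\upsilon')v$ have subexponential norm at most $\Lambda$.

**Theorem 3.** Let $\pi=N(\upsilon_0,\lambda^{-1}I)$ with $\lambda\ge2p+4\log n$, and let $D^2=n\,i(\upsilon^*)$. Then
$$\int\mathbb E_{\upsilon^*}\mathrm{TV}\big(\mathcal P,N(\theta^\circ,\breve D^{-2})\big)\,\pi(d\upsilon^*)\le C_\Lambda\sqrt{q\lambda/n}.$$

Take $\lambda=2p+4\log n$ and $q$ fixed. The classical conclusion then holds for $p=o(n)$, outside a set of true parameters of vanishing prior probability.

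The table summarizes the regular scaling for $p\ge\log n$.

| Approximating law | Error | Range for fixed $q$ | Theorem |
|---|---|---|---|
| $N(\bar\theta,\Sigma)$, when $\tau\lesssim n^{-1/2}$ | $q/\sqrt n$ | $p\le cn$ | 2 |
| $N(\bar\theta,\breve D^{-2})$ | $\sqrt{qp/n}$ | $p=o(n)$ | 1 |
| $N(\theta^\circ,\breve D^{-2})$, prior average | $\sqrt{qp/n}$ | $p=o(n)$ | 3 |
| $N(\theta^\circ,\breve D^{-2})$, flat prior, every truth | $p/\sqrt n$ | $p=o(\sqrt n)$ | 1 |

The first three rows are new. The last has the rate of [K], here under the hypotheses of [PS]. Section 8 shows that the ranges in rows 1, 2 and 4, and the rate in row 1, are optimal in order. I do not claim that the rate $\sqrt{qp/n}$ is optimal.

## 3. Tools

We use the following standard facts; see [BGL] for the inequalities in F1 and F2.

**F1.** If $F$ is $\alpha$-strongly convex, then $\operatorname{Var}\phi\le\alpha^{-1}\mathbb E|\nabla\phi|^2$ under the law proportional to $e^{-F}$. Its orthogonal marginals also have $\alpha$-strongly convex potentials (Prékopa). If $\nabla F$ is $\beta$-Lipschitz, its covariance is at least $\beta^{-1}I$ (Cramér–Rao).

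**F2.** If $\nu\propto e^{-V}$ and $J\succeq\alpha I$, the Gaussian log-Sobolev inequality gives
$$\mathrm{KL}\big(\nu\,\|\,N(m,J^{-1})\big)\le\frac1{2\alpha}\mathbb E_\nu|\nabla V(t)-J(t-m)|^2.$$
Among Gaussians, $N_\nu$ minimizes $\mathrm{KL}(\nu\|\cdot)$. Also $\mathrm{TV}^2\le\mathrm{KL}/2$. The use of log-Sobolev inequalities for Laplace approximation follows [KGB, K].

**F3.** If $\Gamma'\succeq aI$, then $\mathrm{TV}(N(m,\Gamma),N(m',\Gamma'))\le C_a(|m-m'|+\|\Gamma-\Gamma'\|_{\rm HS})$.

**F4** (Wells [W]; see [ALM, §3]). Let $G\subset\mathbb R^p$, $g:G\to\mathbb R$ and $v:G\to\mathbb R^p$. Suppose that for all $x,y\in G$,
$$g(y)-g(x)-\tfrac12(v(x)+v(y))\cdot(y-x)\le\tfrac M4|x-y|^2-\tfrac1{4M}|v(x)-v(y)|^2.$$
Then some $\tilde g\in C^1(\mathbb R^p)$ with $M$-Lipschitz gradient satisfies $(\tilde g,\nabla\tilde g)=(g,v)$ on $G$.

**F5** (E. Milman [M, §5]). Two log-concave probability measures at total variation distance at most $1/2$ have Poincaré constants within a universal factor of each other.

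We compare the posterior with a strongly log-concave surrogate, as in [NW]. Two lemmas control the replacement.

**Lemma 4.** Let $r\ge8\sqrt p/b$. Suppose $F$ is continuous on $B_r$, $F(x)\ge br|x|/2$ for $|x|\ge r$, and $\operatorname{av}_{B_{\sqrt p}}F\le br^2/16$. Then
$$Z:=\int e^{-F}\ge|B_{\sqrt p}|e^{-br^2/16},\qquad \frac1Z\int_{B_r^c}|x|^2e^{-F}\le C_be^{-br^2/8}.$$

*Proof.* The first bound is Jensen's inequality. For $|x|\ge r$ we have $|x|^2e^{-F}\le C_be^{-br^2/4}e^{-br|x|/8}$. Finally,
$$\int e^{-br|x|/8}dx=p!\,|B_1|\,(8/(br))^p\le|B_{\sqrt p}|.\qquad\square$$

**Lemma 5.** Let $r\ge1$. Suppose $\mu$ and $\tilde\mu$ have the same conditional law $\mu_0$ on a set $G\subset B_r$, and
$$\rho:=\int_{G^c}(r^2+|x|^2)\,d(\mu+\tilde\mu)\le1.$$
Then their total variation distance, the distance between their means, and the Hilbert–Schmidt distance between their covariances are all at most $C\rho$.

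*Proof.* Let $\phi$ take values in a Euclidean space, with $|\phi(x)|\le r^2+|x|^2$. Then
$$|\mu\phi-\mu_0\phi|=\Big|\int_{G^c}(\phi-\mu_0\phi)\,d\mu\Big|\le3\rho,$$
and likewise for $\tilde\mu$. Apply this to indicators, to $rx$ and to $xx^\top$. The means differ by at most $6\rho/r$ and have norm at most $2r$, which gives the covariance bound. $\square$

## 4. Proof of Theorem 1

Condition (E) controls the random Hessian only at each fixed point, so it does not directly give convexity. We repair $f$ on a set of exponentially small volume. The method is the maximal-function truncation of Acerbi and Fusco [AF], applied at second order.

**Lemma 6.** Let $r^2\ge p$ and $B=B_r$. Let $g\in C^2(B)$ satisfy $g(0)=0$, $\nabla g(0)=0$ and
$$\operatorname{av}_B\exp\big(r^2\|\nabla^2g\|/\sigma\big)\le e^{5r^2}.\tag{4}$$
Then there are a closed set $G\subset B$ and $\tilde g\in C^1(\mathbb R^p)$ such that
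$$|B\setminus G|\le e^{-2r^2}|B|,\qquad \tilde g=g\text{ on }G,\qquad \operatorname{Lip}(\nabla\tilde g)\le99\sigma.$$
On $B$ we have $|\nabla g|+|\nabla\tilde g|\le C\sigma r$ and $|g|+|\tilde g|\le C\sigma r^2$, with $C$ absolute.

*Proof.* Let $H=\|\nabla^2g\|$ and $W=e^{r^2H/\sigma}1_B$. By Jensen's inequality,
$$\operatorname{av}_AH\le\sigma r^{-2}\log\operatorname{av}_AW\qquad(A\subset B).\tag{5}$$
For $x\in B$ and $0<s\le1$, the set $x+s(B-x)\subset B$ has volume $s^p|B|$. So the average of $H$ over it is at most $\sigma(5+\log(1/s))$. Integrating along segments from $x$ gives
$$|\nabla g(x)-\operatorname{av}_B\nabla g|\le2r\int_0^1\sigma(5+\log(1/s))\,ds=12\sigma r.$$
Comparing with $x=0$, we get $|\nabla g|\le24\sigma r$ and $|g|\le24\sigma r^2$ on $B$.

Define
$$G=\{x\in B:\operatorname{av}_{x+B_h}W\le e^{9r^2}\text{ for all }h>0\}.$$
The weak-type maximal inequality gives $|B\setminus G|\le3^pe^{-4r^2}|B|\le e^{-2r^2}|B|$.

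Take distinct $x,y\in G$, and put $h=|x-y|$, $m=(x+y)/2$ and $A=B\cap(m+B_{h/2})$. The convex set $A$ contains the ball $m+\frac h{4r}(B-m)$, so $|A|\ge4^{-p}|B_h|$. Hence $x+s(A-x)$ is a subset of $B$ filling at least a fraction $4^{-p}$ of $x+B_{sh}$. By (5), the average of $H$ over it is at most $M:=11\sigma$, for every $s\in(0,1]$.

Let $T_x$ be the first-order Taylor polynomial of $g$ at $x$. Taylor's formula now gives
$$\operatorname{av}_A|\nabla g-\nabla g(x)|\le Mh,\qquad \operatorname{av}_A|g-T_x|\le Mh^2/2,$$
and the same holds for $y$. Thus $|\nabla g(x)-\nabla g(y)|\le2Mh$, and $|T_y-T_x|\le Mh^2$ at the barycentre of $A$. The barycentre is within $h/2$ of $m$, so
$$\big|g(y)-g(x)-\tfrac12(\nabla g(x)+\nabla g(y))\cdot(y-x)\big|=|T_y(m)-T_x(m)|\le2Mh^2.$$
Since $2\le\frac94-\frac19$, F4 applies with constant $9M$ and yields $\tilde g$. The bounds on $\tilde g$ and $\nabla\tilde g$ follow by expanding at any point of $G$. $\square$

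**Step 1: the event.** We may assume $\varepsilon>0$. Write
$$f(x)=-\xi\cdot x+|x|^2/2+g(x).$$
Let $\mathcal N$ be a $1/4$-net of the unit sphere with at most $9^p$ points. Then
$$\|\nabla^2g\|\le\delta+2\max_{u\in\mathcal N}|u^\top(\nabla^2f-\mathbb E\nabla^2f)u|.$$
For $s=\min(r/\nu_0,g_0)$ we have $r^2/\varepsilon\le s/\omega$. So (E) gives, for each $x\in B_r$,
$$\mathbb E\exp\big(r^2\|\nabla^2g(x)\|/(2\varepsilon)\big)\le e^{r^2/2}\cdot2\cdot9^p\,e^{r^2/2}\le e^{4r^2}.$$
By Fubini's theorem and Markov's inequality, (4) holds with $\sigma=2\varepsilon$ outside an event of probability $e^{-r^2}$. Assume (4) from now on.

If $f$ is convex and $|\xi|\le r/4$, Lemma 6 gives $f\ge(1/4-C\varepsilon)r^2\ge r^2/8$ on $\partial B_r$. Convexity then gives (T) with $b=1/8$. This proves the last assertion of the theorem.

**Step 2: the surrogate.** Put $\tilde f=-\xi\cdot x+|x|^2/2+\tilde g$ and $\tilde\mu\propto e^{-\tilde f}$. With $\epsilon=198\varepsilon\le1/2$, the function $\tilde f$ is $(1-\epsilon)$-strongly convex, and its gradient is $(1+\epsilon)$-Lipschitz.

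We have $\tilde f\ge(b-C\varepsilon)r^2$ on $\partial B_r$ and $|\tilde f(0)|\le C\varepsilon r^2$. By convexity, $\tilde f(x)\ge br|x|/2$ for $|x|\ge r$. The averages of $f$ and $\tilde f$ over $B_{\sqrt p}$ are at most $p/2+C\varepsilon r^2\le br^2/16$. So Lemma 4 applies to both functions.

Evaluating (T) at $r\xi/|\xi|$ shows that $|\xi|\le r$. Hence $f,\tilde f\ge-r^2$ on $B_r$. Since $|B_r|/|B_{\sqrt p}|\le e^{r^2/2}$, each measure gives $B_r\setminus G$ mass at most
$$e^{r^2}e^{-2r^2}e^{r^2/2}e^{r^2/16}\le e^{-r^2/3}.$$
Thus Lemma 5 applies with $\rho\le Ce^{-cr^2}$. By that lemma and F3, it suffices to prove (1)–(3) for $\tilde\mu$.

**Step 3: the marginal.** The matrix $P=\breve D\Pi D^{-1}$ satisfies $PP^\top=I_q$, and
$$\breve D(\theta-\theta^*)=Px,\qquad \breve D(\theta^\circ_\pi-\theta^*)=P\xi.$$
By F1, the covariance of $\tilde\mu$ lies between $(1+\epsilon)^{-1}I$ and $(1-\epsilon)^{-1}I$. This proves (1).

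Expectations are now taken under $\tilde\mu$, whose mean we call $m$. From $\mathbb E\nabla\tilde f=0$ we get
$$m-\xi=-\mathbb E\nabla\tilde g.\tag{6}$$
Since $|\nabla\tilde g(x)|\le C\varepsilon(r+|x|)$ and $\mathbb E|x|\le2r$, this proves (3).

Let $e^{-V}$ be the density of $Px$. Then $\nabla V(t)=\mathbb E[P\nabla\tilde f\mid Px=t]$, so by (6),
$$\nabla V(t)-(t-Pm)=\mathbb E\big[P(\nabla\tilde g-\mathbb E\nabla\tilde g)\mid Px=t\big].$$
Each of the $q$ coordinates of $P\nabla\tilde g$ is $\epsilon$-Lipschitz. By Jensen's inequality and F1, the right side has second moment at most $2q\epsilon^2$. Now F2 proves (2). $\square$

## 5. Proof of Theorem 2

The key step is a third-order analogue of Prékopa's theorem. Integrating out any number of variables increases the third derivative by at most a dimension-free factor.

**Proposition 7.** Let $F\in C^3(\mathbb R^q\times\mathbb R^{p-q})$ satisfy $\alpha I\preceq\nabla^2F\preceq\beta I$, with $\alpha>0$, and $\|\nabla^3F\|\le\tau$. Let $V(t)=-\log\int e^{-F(t,\eta)}d\eta$ and $\nu\propto e^{-V}$. Then
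$$\|\nabla^3V\|\le\tau':=\tau\Big(\frac{\alpha+\beta}{2\alpha}\Big)^3,\qquad \mathrm{TV}(\nu,N_\nu)\le\frac{q\tau'}{2\alpha^{3/2}}.$$

*Proof.* Differentiation under the integral shows that $V\in C^3$. The norm of a symmetric trilinear form is attained on the diagonal, so it suffices to bound the third derivative along lines.

Convolution with a symmetric compactly supported mollifier preserves the hypotheses and approximates $F$, and hence $V$, uniformly. A bound on third differences passes to uniform limits. So, for the first assertion, we may assume that $F$ is smooth with bounded derivatives of every order at least two.

Fix $t$ and a unit direction in $\mathbb R^q$, and let primes denote derivatives in that direction. Put $U=F(t,\cdot)$ and $h=F'(t,\cdot)$. With expectations under the law proportional to $e^{-U}$, direct differentiation gives
$$V'''=\mathbb EF'''-3\operatorname{Cov}(F'',h)+\mathbb E(h-\mathbb Eh)^3.\tag{7}$$
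An off-diagonal block of $\nabla^2F$ has norm at most $(\beta-\alpha)/2$. Put $k=(\beta-\alpha)/(2\alpha)$. With gradients in $\eta$,
$$|\nabla h|\le\alpha k,\qquad\|\nabla^2h\|\le\tau,\qquad|\nabla F''|\le\tau.$$

We differentiate the Langevin flow, as in Mackey and Gorham [MG]. Let
$$dX_s=-\nabla U(X_s)\,ds+\sqrt2\,dW_s,\qquad X_0=\eta,$$
and let $T_s$ be its semigroup. The first two derivatives $J_s$ and $K_s$ of $X_s$ with respect to $\eta$ satisfy $J_0=I$, $K_0=0$ and
$$\dot J_s=-\nabla^2U(X_s)J_s,$$
$$\dot K_s[u,v]=-\nabla^2U(X_s)K_s[u,v]-\nabla^3U(X_s)[J_su,J_sv,\cdot].$$
By Grönwall's inequality, $\|J_s\|\le e^{-\alpha s}$ and $\|K_s\|\le\tau(e^{-\alpha s}-e^{-2\alpha s})/\alpha$. The chain rule gives
$$|\nabla T_sh|\le\alpha ke^{-\alpha s},\qquad\|\nabla^2T_sh\|\le\tau e^{-2\alpha s}+k\tau(e^{-\alpha s}-e^{-2\alpha s}).$$
Hence $w=\int_0^\infty\nabla T_sh\,ds$ is a $C^1$ vector field with
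$$|w|\le k,\qquad\|\nabla w\|\le\tau(1+k)/(2\alpha).$$

For $\phi\in C^1$ with polynomially bounded gradient, we have $\frac d{ds}\mathbb E[\phi\,T_sh]=-\mathbb E[\nabla\phi\cdot\nabla T_sh]$. Integrating in $s$ gives the standard representation
$$\operatorname{Cov}(\phi,h)=\mathbb E[\nabla\phi\cdot w].\tag{8}$$
In particular, $|\operatorname{Cov}(F'',h)|\le\tau k$. Applying (8) twice,
$$\mathbb E(h-\mathbb Eh)^3=2\operatorname{Cov}(\nabla h\cdot w,\,h)=2\,\mathbb E\big[w^\top\nabla^2h\,w+\nabla h^\top(\nabla w)w\big].$$
This has modulus at most $2\tau k^2+\tau k^2(1+k)$. By (7),
$$|V'''|\le\tau(1+3k+3k^2+k^3)=\tau'.$$

For the second assertion, let $m$ be the mean of $\nu$, and let $J=\mathbb E_\nu\nabla^2V\succeq\alpha I$. The field $\nabla V(t)-J(t-m)$ and its Jacobian both have mean zero. Each of the $q^2$ entries of $\nabla^2V$ is $\tau'$-Lipschitz. Using F1 twice,
$$\mathbb E_\nu|\nabla V-J(t-m)|^2\le\alpha^{-1}\mathbb E_\nu\|\nabla^2V-J\|_{\rm HS}^2\le\alpha^{-2}q^2\tau'^2.$$
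Now apply F2. $\square$

**Extension.** We construct $\tilde f\in C^3(\mathbb R^p)$ with
$$\tilde f=f\text{ on }U_r,\qquad\tilde f\ge f\text{ on }U_{2r},\qquad\kappa^{-1}I\preceq\nabla^2\tilde f\preceq C\kappa I,\qquad\|\nabla^3\tilde f\|\le C\tau.\tag{9}$$
Write $f(x)=Q(x)+g(Sx)$, where $Q$ is the second-order Taylor polynomial at $0$. Put $\gamma=\min(\kappa,2\tau r)$. On $B_{2r}$,
$$|g|\le2\gamma r^2,\qquad|\nabla g|\le2\gamma r,\qquad\|\nabla^2g\|\le\gamma,\qquad\|\nabla^3g\|\le\tau.$$

Fix a smooth radial cutoff $0\le\chi\le1$ that equals $1$ on $B_{3/2}$ and is supported in the interior of $B_2$. Let $\psi(y)=\psi_0(|y|)$, where $\psi_0$ is smooth, vanishes on $[0,1]$, and satisfies $0\le\psi_0''\le1$ with $\psi_0''=1$ on $[5/4,\infty)$. Then $\psi$ is convex and nonnegative. For $|y|\ge3/2$ we have $\psi\ge1/32$ and $\nabla^2\psi\succeq I/6$. Because the functions are radial, the first three derivatives of $\chi$, and the second and third derivatives of $\psi$, have dimension-free bounds.

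Define
$$\tilde g(y)=\chi(y/r)g(y)+C_1\gamma r^2\psi(y/r),\qquad\tilde f(x)=Q(x)+\tilde g(Sx).$$
The first summand of $\tilde g$ has second derivative at most $C\gamma$ and third derivative at most $\tau+C\gamma/r$. For a large absolute $C_1$, we therefore have $\nabla^2\tilde g\succeq0$ on $\{|y|\ge3r/2\}$, and $\tilde g\ge g$ on $B_{2r}$. On $B_{3r/2}$, the difference $\tilde g-g$ is convex. So at each point, $\nabla^2\tilde f(x)$ dominates either $\nabla^2f(0)$ or $\nabla^2f(x)$. Since $\gamma\le\kappa$ and $\gamma/r\le2\tau$, (9) follows.

Let $\tilde\mu\propto e^{-\tilde f}$. By invariance under invertible linear maps of $\mathbb R^q$, we may assume that the surjection has orthonormal rows. By Proposition 7, the image $\tilde\nu$ of $\tilde\mu$ satisfies
$$\mathrm{TV}(\tilde\nu,N_{\tilde\nu})\le C_\kappa q\tau.\tag{10}$$

**Part (a).** We may assume $\rho:=\mu(U_r^c)\le1/2$. By (9),
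$$\tilde\mu(U_{2r}\setminus U_r)\le2\rho\,\tilde\mu(U_r).$$
Apply F1 to $\phi(x)=\min\{1,(|Sx|/r-1)_+\}$:
$$\tilde\mu(U_r)\,\tilde\mu(U_{2r}^c)\le\operatorname{Var}_{\tilde\mu}\phi\le\kappa r^{-2}\tilde\mu(U_{2r}\setminus U_r).$$
Hence $\tilde\mu(U_r^c)\le2(1+\kappa)\rho$. The two measures have the same conditional law on $U_r$, so $\mathrm{TV}(\mu,\tilde\mu)\le C_\kappa\rho$. Together with (10), this proves (a).

**Part (b).** The function $\tilde f$ is convex and equals $f$ on $B_r$, so it also satisfies (T). Both functions have average at most $\kappa p/2\le br^2/16$ on $B_{\sqrt p}$. Lemmas 4 and 5 apply with $G=B_r$ and $\rho\le Ce^{-cr^2}$. By F1, $\operatorname{Cov}\tilde\nu\succeq(C\kappa)^{-1}I$. So, using F3,
$$\mathrm{TV}(\nu,\tilde\nu)+\mathrm{TV}(N_{\tilde\nu},N_\nu)\le Ce^{-cr^2}.$$
Together with (10), this proves (b). $\square$

## 6. Proof of Theorem 3

Constants depend only on $\Lambda$. We may assume that $\lambda\le cn$ and $\Pi\Pi^\top=I_q$. Let $A$ be the unit ball about $\upsilon_0$. Since $\sqrt\lambda\ge\sqrt p+\sqrt{2\log n}$, Gaussian concentration gives $\pi(A^c)\le1/n$.

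**Shape.** Fix $\upsilon^*\in A$, and take $r^2=K'\lambda$ with $K'$ large. By (A2), (L) holds with $\delta\le C(r/\sqrt n+\lambda/n)$. By (A3), (E) holds with $\omega=n^{-1/2}$, $\nu_0=C$ and $g_0=c\sqrt n$. Bernstein's inequality and a net give $|D^{-1}\nabla L(\upsilon^*)|\le C\sqrt\lambda$ with probability at least $1-1/n$. The prior contributes at most $C\lambda/\sqrt n$ to $|\xi|$. Hence $|\xi|\le r/4$ on that event.

By Theorem 1, with probability at least $1-2/n$,
$$\mathrm{TV}\big(\mathcal P,N(\bar\theta,\breve D^{-2})\big)\le C\sqrt{q\lambda/n}.\tag{11}$$
On the same event, Step 2 of its proof gives $\mathrm{TV}(\mu,\tilde\mu)\le1/2$. By F1 and F5, the posterior of $\upsilon$ then has Poincaré constant at most $C_2/n$.

Let $\Omega$ be the set of samples $Y$ whose posterior has this last property. Its definition does not involve $\upsilon^*$. Under the joint law of $(\upsilon^*,Y)$, it has probability at least $1-3/n$.

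**Centre.** We now work under the joint law, and write $\upsilon$ for the true parameter. Given $Y$, its law is the posterior. We integrate by parts along a vector field, as in the van Trees inequality [GL] and in [R].

Let $a^\top$ be a row of $\Pi$. With $\chi$ as in Section 5, put
$$h(\upsilon)=\chi(\upsilon-\upsilon_0)\,i(\upsilon)^{-1}a,\qquad T=a\cdot\upsilon+n^{-1}h(\upsilon)\cdot\nabla L(\upsilon).$$
For $\upsilon\in A$, $T$ is the corresponding coordinate of $\theta^\circ$. The field $h$ has compact support, and $|h|+\|\nabla h\|\le C$. Moreover,
$$\nabla T=(1-\chi)a+(i+n^{-1}\nabla^2L)h+n^{-1}(\nabla h)^\top\nabla L.$$
Given $\upsilon$, each of the $p$ coordinates of the last two terms is an average of $n$ independent centred variables with bounded variance. Hence $\mathbb E|\nabla T|^2\le C(\pi(A^c)+p/n)\le Cp/n$, and
$$\mathbb E[1_\Omega\operatorname{Var}(T\mid Y)]\le Cp/n^2.\tag{12}$$

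Let $d=\operatorname{div}h-\lambda(\upsilon-\upsilon_0)\cdot h$. Integration by parts under the posterior gives
$$\mathbb E[T\mid Y]-\mathbb E[a\cdot\upsilon\mid Y]=-n^{-1}\mathbb E[d\mid Y].$$
Gaussian integration by parts under the prior gives
$$\mathbb Ed^2=\mathbb E\big[\lambda|h|^2+\operatorname{tr}((\nabla h)^2)\big]\le C(\lambda+p).$$
Combine these two identities with (12), and sum over the rows of $\Pi$:
$$\mathbb E\big[1_\Omega(Y)1_A(\upsilon)\,|\bar\theta-\theta^\circ|^2\big]\le Cq\lambda/n^2.$$
Since $\|\breve D\|\le C\sqrt n$, the theorem follows from F3 and (11). $\square$

## 7. Three applications

Call a model a *$\Lambda$-regular Gaussian model* if the observations are i.i.d. $N(\Psi(\upsilon),I_p)$, the true parameter is $0$, and:

- $\Psi(0)=0$ and $\nabla\Psi(0)=I$;
- $|\Psi(\upsilon)|\ge|\upsilon|/\Lambda$ for all $\upsilon$;
- $\Psi$ is $C^3$ on $B_1$, where its first three derivatives are bounded by $\Lambda$.

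**Corollary 8.** Let the prior be flat and $p\le cn$. The following bounds on $\mathrm{TV}(\mathcal P,N(\bar\theta,\Sigma))$ hold simultaneously for all linear targets.

1. For the exponential family $e^{\upsilon\cdot y-A(\upsilon)}p_0(y)$, where $p_0$ is any log-concave density on $\mathbb R^p$, the bound is $Cq/\sqrt n$. It holds for every sample for which the maximum likelihood estimate exists.
2. For a $\Lambda$-regular Gaussian model, the bound is $Cq/\sqrt n$ with probability at least $1-e^{-cn}$.
3. For logistic regression with i.i.d. $N(0,I_p)$ covariates and $|\upsilon^*|\le1$, the bound is $Cq\{n^{-1/2}+(p/n)^{3/2}\}$ with probability at least $1-Ce^{-cn^{2/3}}$.

The constants are absolute, apart from their dependence on $\Lambda$ in case 2.

In cases 1 and 3, the bound in [K] is of order $p/\sqrt n$.

*Proof.* In each case we verify the hypotheses of Theorem 2(b).

*Case 1.* A real log-concave variable $X$ satisfies $|\mathbb E(X-\mathbb EX)^3|\le2(\operatorname{Var}X)^{3/2}$ [BE]. The domain of $A$ is open, because log-concave laws have exponential moments, and $A\to\infty$ at its boundary by Fatou's lemma. So $A$ is self-concordant.

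Centre at the maximum likelihood estimate, and scale so that $\nabla^2f(0)=I$. The Dikin ellipsoid bound [NN, Theorem 2.1.1] states that, for $|x|<\sqrt n$,
$$(1-|x|/\sqrt n)^2I\preceq\nabla^2f(x)\preceq(1-|x|/\sqrt n)^{-2}I.$$
Take $r=\sqrt n/4$, $\kappa=4$ and $\tau=16/\sqrt n$. Convexity gives (T) with $b=1/8$.

*Case 2.* Here
$$f(x)=n\big\{|\Psi(x/\sqrt n)|^2/2-\bar Y\cdot\Psi(x/\sqrt n)\big\}.$$
Take $r=c_1\sqrt n$ with $c_1$ small. The event $|\bar Y|\le c_1/(4\Lambda)$ has probability at least $1-e^{-cn}$. On it, differentiation gives $\|\nabla^2f-I\|\le1/2$ and $\|\nabla^3f\|\le C/\sqrt n$ on $B_{2r}$. For $|x|\ge r$ we have $|\Psi|\ge4|\bar Y|$, so $f(x)\ge|x|^2/(4\Lambda^2)$.

The same formula shows that these models satisfy (L) and (E) in the regular scaling, with $D^2=nI$.

*Case 3.* Use $x=\sqrt n(\upsilon-\upsilon^*)$ and $r=\sqrt n$, so that $|\upsilon|\le3$ on $B_{2r}$. Let $X$ be the design matrix, and let $A(t)=\log(1+e^t)$. Chevet's inequality and Gaussian concentration [V] give, with the stated probability,
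$$\|X\|\le C\sqrt n,\qquad\|X\|_{2\to3}\le C(n^{1/3}+\sqrt p).$$
Since $|A''|,|A'''|\le1$, we get $\nabla^2f\preceq CI$ and
$$\tau\le n^{-3/2}\|X\|_{2\to3}^3\le C\{n^{-1/2}+(p/n)^{3/2}\}.$$

For $|u|=1$ and $|\upsilon|\le3$, the set $\{z:|z\cdot u|\ge1/2,\ |z\cdot\upsilon|\le9\}$ has Gaussian measure at least $1/2$. These sets form a class of VC dimension $O(p)$. So with probability $1-Ce^{-cn}$, each contains at least $n/4$ covariates. Then $\nabla^2f\succeq A''(9)I/16$ on $B_{2r}$, and $\kappa$ is absolute.

Finally, $u\cdot\xi$ is subgaussian uniformly over unit $u$. A net gives $|\xi|\le r/(4\kappa)$ with probability $1-Ce^{-cn}$. Convexity then gives (T) with $b=1/(4\kappa)$. $\square$

This logistic model also satisfies (A1)–(A3) when $|\upsilon_0|\le1$. Indeed, $-\nabla^2\ell(\upsilon)=A''(X_1\cdot\upsilon)X_1X_1^\top$, where $A''$ is positive, bounded and Lipschitz. So Theorem 3 applies to it.

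## 8. Sharpness

**Proposition 9.** There are absolute constants $\Lambda,c>0$ such that each of the following occurs, with probability tending to one, in some sequence of $\Lambda$-regular Gaussian models with flat prior.

**(i)** For $q=1$ and any $2\le p\le n/10$,
$$|\breve D(\bar\theta-\theta^\circ)|\ge\frac{p-1}{2\sqrt n},\qquad\breve D^2\Sigma-1\ge\frac{p-1}{2n}.$$

**(ii)** For $q=1$ and $p=n+1$, the law $\mathcal P$ is multimodal and has total variation distance at least $c$ from every Gaussian.

**(iii)** For any $2\le q\le p\le cn$, the law $\mathcal P$ has total variation distance at least $c\min(1,q/\sqrt n)$ from every Gaussian.

*Proof.* For (i) and (ii), take $\Psi(\theta,\eta)=(\theta,e^{\phi(\theta)}\eta)$, where $\phi(0)=0$ and $\|\phi\|_{C^3}\le C$. Then $\breve D^2=n$, and $\theta^\circ=\bar y$ is the first coordinate of $\bar Y$. Integrating out $\eta$ gives exactly
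$$\mathcal P\propto e^{-V},\qquad V(\theta)=n(\theta-\bar y)^2/2+(p-1)\phi(\theta).$$

(i) Take $\phi(\theta)=\sin\theta+\cos\theta-1$. Then $V''\ge n/2$, and $\mathbb E_{\mathcal P}V'=0$ gives
$$\bar\theta-\bar y=-\frac{p-1}n\,\mathbb E_{\mathcal P}\phi'.$$
So $\mathbb E_{\mathcal P}|\theta|\le|\bar y|+\sqrt2/10+\sqrt{2/n}\le1/5$ with probability tending to one. Both $\phi'$ and $\phi''$ are $\sqrt2$-Lipschitz, and $\phi'(0)=-\phi''(0)=1$. Hence $\mathbb E_{\mathcal P}\phi'\ge1/2$ and $\mathbb E_{\mathcal P}\phi''\le-1/2$. The first claim follows. The second follows from the Cramér–Rao bound $\Sigma\ge1/\mathbb E_{\mathcal P}V''$.

(ii) Take
$$n\phi(\theta)=-\chi(\theta)\big\{(n-n^{2/3})\theta^2/2+10(1-\cos(n^{1/3}\theta))\big\}.$$
Then $\|\phi\|_{C^3}\le C$. Put $s=n^{1/3}\theta$ and $s_0=n^{2/3}\bar y=O_{\mathbb P}(n^{1/6})$. Up to one additive constant,
$$V\ge(s-s_0)^2/2+10\cos s,$$
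with equality for $|s|\le n^{1/3}$. So the law of $z=s-s_0$ is within $o_{\mathbb P}(1)$ of the density proportional to $\exp\{-z^2/2-10\cos(z+s_0)\}$.

These densities are periodic in $s_0$, so they form a compact family in total variation. The family is disjoint from the closed set of Gaussians, and is therefore at positive distance from it. The derivative $z-10\sin(z+s_0)$ alternates in sign at six or more points of $(-10,10)$, which gives at least two modes.

(iii) Let $k=\lfloor q/2\rfloor$. There is a $k\times k\times k$ tensor $T$, symmetric in its last two indices, with $\|T\|\le1$ and $\|T\|_{\rm HS}\ge ck$. Indeed, a random sign tensor with this symmetry has Hilbert–Schmidt norm $k^{3/2}$. By Hoeffding's inequality and a net, it has operator norm $O(\sqrt k)$ with positive probability.

Put $Q(z)=T[\cdot,z,z]$. Let $\Psi$ send the first $2k$ coordinates $(\theta_1,\theta_2)$ to $(\theta_1-\chi(\theta_2)Q(\theta_2),\theta_2)$, and fix the others. This is a bijection with Jacobian one, so $\Psi(\upsilon)\sim N(\bar Y,I/n)$ under the posterior. With probability tending to one, the cutoff affects posterior mass at most $e^{-cn}$. Up to that error and an invertible affine map, $(\theta_1,\theta_2)$ has the law $\nu$ of
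$$(Z'+n^{-1/2}Q(Z),\,Z),$$
where $Z$ and $Z'$ are independent $N(0,I_k)$ vectors.

Let $\gamma$ be any nondegenerate Gaussian. Write $\nu_z$ and $\gamma_z$ for the conditional laws of the first block given the second. Then $\mathbb E\,\mathrm{TV}(\nu_Z,\gamma_Z)\le2\,\mathrm{TV}(\nu,\gamma)$. The mean $l(z)$ of $\gamma_z$ is affine in $z$. Testing with a half-space whose boundary passes through $l(z)$ gives
$$\mathrm{TV}(\nu_z,\gamma_z)\ge c\min\big(1,\sqrt{W(z)}\big),\qquad W(z)=|n^{-1/2}Q(z)-l(z)|^2.$$
Projection onto the second Gaussian chaos gives $\mathbb EW\ge2\|T\|_{\rm HS}^2/n$. Hypercontractivity gives $\mathbb EW^2\le81(\mathbb EW)^2$. By the Paley–Zygmund inequality, $W\ge ck^2/n$ with probability at least $1/324$. This proves (iii). $\square$

In the model of (i), the posterior is close to $N(\bar\theta,\Sigma)$ for $p\le cn$, by Corollary 8. So the errors in the mean and variance also force failure in total variation, at $p\asymp\sqrt n$ and $p\asymp n$ respectively. Part (ii) shows that the multimodal behaviour asked about in [S] does occur in smooth models, once $p$ is of order $n$.

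The Poisson example of [PS], whose centre fails at $p\asymp n^{1/3}$, does not conflict with these results. Each parameter there receives only $n/p^2$ expected counts, so that model is not in the regular scaling.

## References

- [AF] E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, *Arch. Rational Mech. Anal.* 86 (1984).
- [ALM] D. Azagra, E. Le Gruyer, C. Mudarra, Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces, arXiv:1706.02235.
- [BE] S. Bubeck, R. Eldan, The entropic barrier: a simple and optimal universal self-concordant barrier, COLT 2015.
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [GL] R. Gill, B. Levit, Applications of the van Trees inequality: a Bayesian Cramér–Rao bound, *Bernoulli* 1 (1995).
- [K] Anya Katsevich, Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound, arXiv:2308.06899.
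- [KGB] M. Kasprzak, R. Giordano, T. Broderick, How good is your Laplace approximation of the Bayesian posterior?, arXiv:2209.14992.
- [KK] Alexander Katsevich, Anya Katsevich, High-dimensional Laplace asymptotics up to the concentration threshold, arXiv:2602.23151.
- [M] E. Milman, On the role of convexity in isoperimetry, spectral gap and concentration, *Invent. Math.* 177 (2009).
- [MG] L. Mackey, J. Gorham, Multivariate Stein factors for a class of strongly log-concave distributions, *Electron. Commun. Probab.* 21 (2016).
- [NN] Y. Nesterov, A. Nemirovskii, *Interior-Point Polynomial Algorithms in Convex Programming*, SIAM, 1994.
- [NW] R. Nickl, S. Wang, On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms, *J. Eur. Math. Soc.* 26 (2024).
- [PK] A. Peiretti, M. Kasprzak, High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement, arXiv:2612.12017.
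- [PS] M. Panov, V. Spokoiny, Finite sample Bernstein–von Mises theorem for semiparametric problems, arXiv:1310.7796. Numbering follows the version of June 15, 2014.
- [R] P. Rosa, Semiparametric Bernstein–von Mises theorems from Stein's method, arXiv:2609.37939.
- [S] V. Spokoiny, Mixed Laplace approximation for marginal posterior and Bayesian inference in error-in-operator model, arXiv:2305.09336.
- [SS] M. Sáenz, P. Sur, Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out, arXiv:2601.00091.
- [V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
- [W] J. C. Wells, Differentiable functions on Banach spaces with Lipschitz derivatives, *J. Differential Geom.* 8 (1973).
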